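\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qed}{\hfill$\square$}
\DeclareMathOperator*{\ave}{ave}

\title{\bf Prediction intervals for small areas with zero coverage error, with and without a pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the area-level model with $m$ areas, Chen, Hirose and Lahiri obtained bootstrap prediction intervals with coverage error $O(m^{-3/2})$ when a pivot exists and $o(m^{-1})$ when it does not. We show that the coverage error can be removed entirely without changing the limiting interval. A pivot exists only for normal random effects. For that case we construct a nonrandomized interval whose coverage equals the nominal level for every $m$ and all parameter values, and whose expected length is within $O(m^{-1})$ of the minimum attainable with known parameters. We then construct an interval whose coverage is exact for every distribution of the random effects. It approaches the oracle best linear prediction interval at the rate $m^{-\rho/2}$, up to a logarithm in one boundary case. With model variance $A$ and common sampling variance $D$, the exponent is $\rho=\min(1,A^2/D^2)$. We prove that this exponent is optimal, and that it remains so when exactness is required only on a certain analytic one-parameter family. Both constructions allow fixed covariates and unequal sampling variances.
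\end{abstract}

\section{Introduction}\label{sec:1}
An interval for a small area mean should borrow strength from other areas, and it should cover with the stated probability. The usual way to reconcile these aims is to start from a shrinkage interval and reduce the order of its coverage error. In this paper we show that the error can be made zero at every sample size, at no first-order cost in length.

\medskip
\noindent\textbf{The area-level model.} Independently for $j=1,\dots,m$,

Level 1 (Sampling model): $y_j=\theta_j+e_j$, with $e_j\sim\N(0,D_j)$;

Level 2 (Linking model): $\theta_j=\bm x_j'\bm\beta+u_j$, with $u_j\sim G$ independent of $e_j$.
\medskip

\noindent The sampling variances $D_j$ and the covariates $\bm x_j\in\mathbb R^p$ are known and fixed. Unless stated otherwise, $G$ has mean zero and variance $A$. \citet{fay} took $G$ to be normal. \citet{chl} allow a parametric family indexed by $A$ and shape parameters $\bm\phi$.

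Fix an area $i$ and put $\mu=\bm x_i'\bm\beta$ and $B_i=D_i/(A+D_i)$. The best linear predictor of $\theta_i$ is $\tilde\theta_i=(1-B_i)y_i+B_i\mu$. Its error $\theta_i-\tilde\theta_i=B_i(u_i-Ae_i/D_i)$ has variance $g_{1i}=AB_i$. Let $q_-$ and $q_+$ be the $\alpha/2$ and $1-\alpha/2$ quantiles of $u_i-Ae_i/D_i$. If $\bm\beta$ and $G$ were known, we could use the \emph{oracle interval}
\begin{equation}\label{oracle}
I^o=[L^o_-,L^o_+],\qquad L^o_\pm=\tilde\theta_i+B_iq_\pm .
\end{equation}
Empirical best linear prediction intervals are estimates of $I^o$. For normal $G$, $I^o$ is $\tilde\theta_i\pm z_{\alpha/2}\sqrt{g_{1i}}$, and by the Neyman--Pearson lemma it has the least expected length among all sets with coverage $1-\alpha$. Coverage always refers to the joint distribution under both levels.

In the normal model, the plug-in interval of \citet{cox} has coverage error $O(m^{-1})$. \citet{cll} reduced this to $O(m^{-3/2})$ by a parametric bootstrap, and \citet{yl} did so by adjusting the likelihood. \citet{kubokawa} gave third-order corrections. \citet{hm} reached $O(m^{-3})$ for a synthetic interval, which does not estimate $I^o$. The work closest to ours is \citet{chl}. Their main theorem gives error $O(m^{-3/2})$ for the single bootstrap when $H_i=(\theta_i-\tilde\theta_i)/\sqrt{g_{1i}}$ is a \emph{pivot}, meaning that its law is free of unknown parameters. Without a pivot they obtain $O(m^{-1})$, and $o(m^{-1})$ by a double bootstrap. For nonparametric $G$, \citet{akp} give asymptotically conservative intervals, \citet{ks} estimate optimal marginal coverage sets, and \citet{xie} estimates posterior quantiles with a coverage error of logarithmic order.

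Several finite-sample results are also known. The direct interval $y_i\pm z_{\alpha/2}\sqrt{D_i}$ and the intervals of \citet{yh} and \citet{bh} are exact conditionally on $\theta_i$. For that very reason they cannot converge to $I^o$, whose conditional coverage depends on $\theta_i$. \citet{qzl} obtain asymptotically efficient intervals with coverage at least $1-\alpha$ in the balanced normal model, with equality when $A$ is known. \citet{zzz} guarantee coverage at least $1-\alpha$ for the latent parameter of a new exchangeable unit. The conformal intervals of \citet{zt} have exact coverage on average over the areas, with the shrinkage factor fixed at $1/2$. We know of no earlier interval that has coverage exactly $1-\alpha$ for unknown $A$ and converges to $I^o$, even under normality.

Section~\ref{sec:2} gives notation and conditions, and Section~\ref{sec:3} reduces exact coverage to an unbiasedness equation. In Section~\ref{sec:4} we solve that equation when a pivot exists, with endpoints that converge at the rate $m^{-1/2}$. In Section~\ref{sec:5} we solve it for all $G$ at once and determine the optimal exponent of convergence. Section~\ref{sec:6} discusses what remains open. The proofs of the lemmas and theorems are in the appendices.

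\section{Notation and regularity conditions}\label{sec:2}
In the constructions and in the appendices \emph{we choose the unit of measurement so that $D_i=1$}. The conclusions of the theorems are written for general $D_i$. Our notation is as follows.
\begin{description}
\item $\Phi$ and $\varphi$, the standard normal distribution function and density; $\varphi_v$, the $\N(0,v)$ density; $z=z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$;
\item $\tau_+=\alpha/2$, $\tau_-=1-\alpha/2$ and $\kappa=\alpha(1-\alpha)/8$;
\item $\Phi_\pm(x)=\Phi\{(x-q_\pm)/A\}$, so that $\E\Phi_\pm(u_i)=\tau_\pm$;
\item $\bm X=(\bm x_1,\dots,\bm x_m)'$ and $\bm Y=(y_1,\dots,y_m)'$; a subscript $-i$ deletes area $i$;
\item $\|\cdot\|$, the supremum norm; $\ave$, an arithmetic mean; $\ii=\sqrt{-1}$;
\item $d(I)=\PP(\theta_i\in I\,\triangle\,I^o)$, the probability that exactly one of $I$ and $I^o$ covers $\theta_i$.
\end{description}
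We let $\bar D$ be an upper bound for all the $D_j$. In asymptotic statements $\alpha$, $G$, $D_i$ and $\bar D$ are fixed, and $c,C$ denote positive constants that do not depend on $m$. The conditions below are used only for convergence to $I^o$. Exact coverage requires none of them.
\begin{itemize}
\item[R1:] $\bm X$ has rank $p$, and $p$ is fixed;
\item[R2:] $0<A<\infty$;
\item[R3:] $\max_j\bm x_j'(\bm X'\bm X)^{-1}\bm x_j=O(m^{-1})$;
\item[R4:] $\E u_j^4<\infty$;
\item[R5:] at least $cm$ areas have $D_j\le D_*$, where $D_*$ is a fixed constant chosen by the user. The choice $D_*=\bar D$ is always allowed.
\end{itemize}

\section{Prediction intervals from tail functions}\label{sec:3}
Given two functions $c_\pm:\mathbb R\to(0,1)$, define $I=[L_-,L_+]$ by solving
\begin{equation}\label{invert}
L_\pm+\Phi^{-1}\{c_\pm(L_\pm)\}=y_i .
\end{equation}
The constants $c_\pm=\tau_\pm$ give the direct interval, and $c^o_\pm(\vartheta)=\Phi_\pm(\vartheta-\mu)$ gives $I^o$. This is the test inversion used by \citet{yh} and \citet{bh}, who choose the tail functions from the other areas subject to $c_--c_+\equiv1-\alpha$. We drop that constraint.

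Call $(c_-,c_+)$ \emph{admissible with margin} $\eta\in(0,1]$ if
\begin{equation}\label{adm}
c_\pm=\eta\tau_\pm+(1-\eta)\Psi_\pm+R_\pm ,
\end{equation}
where all the functions are continuously differentiable, $\Psi_\pm$ are nondecreasing with $0\le\Psi_+\le\Psi_-\le1$, and $\|R_\pm\|,\|R_\pm'\|\le\kappa\eta$.

\begin{lemma}\label{lem:inv}
Let $(c_-,c_+)$ be computed from $\bm Y_{-i}$ and be admissible with a margin $\eta\ge1/m$, which may depend on the data.
\begin{itemize}
\item[(a)] The equations \eqref{invert} have unique solutions. They satisfy $L_-<L_+$ and $|L_\pm-y_i|\le\{2\log(3m/\alpha)\}^{1/2}$.
\item[(b)] $\PP(\theta_i>L_\pm)=\E c_\pm(\theta_i)$, $\PP(\theta_i=L_\pm)=0$ and $d(I)\le\sum_\pm\E\|c_\pm-c^o_\pm\|$.
\item[(c)] Put $W_\pm=y_i-L^o_\pm=B_i(u_i+e_i-q_\pm)$ and
\[
\Lambda_\pm=|c_\pm(L^o_\pm)-c^o_\pm(L^o_\pm)|/\Phi(-|W_\pm|).
\]
If $\Lambda_\pm\le1/2$, then $|L_\pm-L_\pm^o|\le6\Lambda_\pm$. In all cases, $|L_\pm-L^o_\pm|\le|W_\pm|+C\sqrt{\log m}$.
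\end{itemize}
\end{lemma}

Thus we need an admissible pair, close to $c^o_\pm$, that satisfies $\E c_\pm(\theta_i)=\tau_\pm$ identically in the unknowns. To obtain one we subtract from an estimated tail function an unbiased estimator of its mean. We use the integrated form of a deconvolution kernel \citep{sc}. For a cutoff $T>0$, $a>0$ and $v\ge0$, let
\[
Q(x;a,v)=\frac12+\frac1\pi\int_0^T\frac{\sin tx}{t}\,e^{(v-a^2)t^2/2}\,dt,\qquad
\epsilon(a)=(1+a^{-1})e^{-a^2T^2/2}.
\]

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[(a)] If $e\sim\N(0,v)$, then $\E Q(x+e;a,v)=Q(x;a,0)$.
\item[(b)] $|Q(x;a,v)-1/2|\le\max\{1,e^{(v-a^2)T^2/2}\}$.
\item[(c)] The function $Q(\cdot\,;a,0)-\Phi(\cdot/a)$ and its derivative are bounded in absolute value by $\epsilon(a)$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:A}. The unbiased estimators supplied by Lemma~\ref{lem:Q} can lie far outside $[0,1]$, and truncating them would destroy exactness. The main task in the next two sections is to keep $c_\pm$ admissible for every data set without introducing bias.

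\section{Exact calibration with a pivot}\label{sec:4}
We first identify the models in which a pivot exists.

\begin{Proposition}\label{prop:pivot}
Let $G$ range over a family of centered distributions whose variances $A>0$ are unbounded. Then $H_i$ is a pivot if and only if every member of the family is normal.
\end{Proposition}
\noindent\emph{Proof.} We have $H_i=\sqrt{B_i}\,u_i/\sqrt A-\sqrt{1-B_i}\,e_i/\sqrt{D_i}$. The first term has second moment $B_i$, so $H_i$ tends in law to $\N(0,1)$ as $A\to\infty$. A pivot is therefore $\N(0,1)$ under every member. Dividing by the characteristic function of the second term shows that $u_i$ is normal. The converse is immediate.\qed

\medskip
Hence, within the area-level model, Theorem 1 of \citet{chl} concerns normal $G$. The $t$ pivot in their Remark 1 comes from a random precision shared by all areas and both levels, and so belongs to a different model.

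Let $n=\lfloor(m-1-p)/2\rfloor$. If $n<2$ or $\bm X_{-i}$ has rank below $p$, report the direct interval. Otherwise put $T=\log^2m$, $\ell=\bm x_i'(\bm X_{-i}'\bm X_{-i})^{-1}\bm x_i$ and
\[
\chi(a)=\max\{0,\min(1,\ a\log m-1,\ \log m-a)\},\qquad \Omega_n(x)=\E\cos(x\sqrt n\,U),
\]
where $U$ is one coordinate of a uniform unit vector in $\mathbb R^n$. The weight $\chi$ vanishes outside $(1/\log m,\log m)$, and a product with $\chi$ is read as zero there. The interval is computed in five steps.
\begin{itemize}
\item[1.] Add independent $\N(0,\bar D-D_j)$ noise to each $y_j$, $j\ne i$. From these data compute the ordinary least squares estimate $\hat\mu$ of $\mu$, and the mean square $V$ of $2n$ fixed orthonormal error contrasts.
\item[2.] Independently draw $\omega$ with $(1+\omega)/2\sim\mathrm{Beta}(n/2,n/2)$. Put
\[
V_1=(1+\omega)V,\quad V_2=(1-\omega)V,\quad \hat A=V_1-\bar D,\quad \hat q=z(\hat A+\hat A^2)^{1/2}.
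\]
\item[3.] Compute
\[
\xi_\pm=\frac12\mp\frac1\pi\int_0^T\frac{\sin t\hat q}{t}\,e^{(\bar D-\hat A^2)t^2/2}\,\Omega_n\bigl(t\sqrt{(1+\ell)V_2}\bigr)\,dt .
\]
\item[4.] Let $\E_\omega$ integrate over $\omega$ with $V$ fixed. Define the constants
\[
\delta=\frac1m+\epsilon\Bigl(\frac1{\log m}\Bigr)+\sup_{V>0}\bigl|\E_\omega[\chi(\hat A)(\xi_+-\tau_+)]\bigr|,\qquad \eta=\frac{\delta}{\delta+\kappa}.
\]
\item[5.] Let $\E^*$ integrate over the draws of Steps 1 and 2 with the data fixed. Solve \eqref{invert} with
\begin{equation}\label{cN}
c_\pm(\vartheta)=\tau_\pm+(1-\eta)\,\E^*\bigl[\chi(\hat A)\{Q(\vartheta-\hat\mu\mp\hat q;\hat A,0)-\xi_\pm\}\bigr].
\end{equation}
\end{itemize}
Step 5 integrates out all auxiliary variables, so the interval is not randomized.

\begin{theorem}\label{thm:1}
Let $G=\N(0,A)$ and $\alpha\in(0,1)$. The interval $I=[L_-,L_+]$ above is bounded and nonempty for every data set.
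\begin{itemize}
\item[(a)] For every $m$, every $\bm\beta$ and every $A\ge0$,
\[
\PP(\theta_i<L_-)=\PP(\theta_i>L_+)=\alpha/2,\qquad\text{so that}\qquad\PP(\theta_i\in I)=1-\alpha .
\]
\item[(b)] Under R1--R3, we have $\E(L_\pm-L^o_\pm)^2=O(m^{-1})$, $d(I)=O(m^{-1/2})$ and
\[
\E(L_+-L_-)=2z_{\alpha/2}\sqrt{g_{1i}}+O(m^{-1}).
\]
\end{itemize}
\end{theorem}
Appendix~\ref{app:B} contains the proof. The correction $\xi_+-\tau_+$ is typically of order $m^{-1/2}$, but its leading term is odd in $\omega$. Averaging over $\omega$, which is a Rao--Blackwell step, leaves only $m^{-1}$ times a power of $\log m$, uniformly over all data sets. A very small margin $\eta$ is therefore enough.

\section{Exact calibration without a pivot}\label{sec:5}
Now let $G$ be arbitrary. Write $\bm x_j=(1,\bm w_j')'$ and $\bm\beta=(\beta_1,\bm\gamma')'$. If the model has no intercept, add one; R1 and R3 then refer to the enlarged design. Put $T=(\log m/D_*)^{1/2}$.

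Without looking at $\bm Y$, divide the areas other than $i$ into a pilot set $\mathcal P$ and $K\ge1$ blocks. Block $k$ consists of a nonempty calibration set $\mathcal C_k$ of areas with $D_j\le D_*$, and of further areas arranged in disjoint pairs. We require that $\mathcal P_*=\{j\in\mathcal P:D_j\le D_*\}$ be nonempty and that the least squares problems below have full rank. If no such allocation exists, report the direct interval.

\begin{itemize}
\item[1.] \textit{\textbf{Pilot stage}}
\begin{itemize}
\item[1.1] Compute the ordinary least squares estimate $\check{\bm\beta}$ from $\mathcal P$, with slope part $\check{\bm\gamma}$. For all $j\neq i$ put $\check u_j=y_j-\bm x_j'\check{\bm\beta}$, and let $\check A=\max\{m^{-1},\ave_{j\in\mathcal P}(\check u_j^2-D_j)\}$.
\item[1.2] Let $\check J(q)=\ave_{j\in\mathcal P_*}Q(\check u_j-q;\check A,D_j)$, and let $\check q_\pm$ be the smallest root of $\check J(q)=\tau_\pm$. The function $\check J$ is continuous and, by Dirichlet's integral, tends to $1$ at $-\infty$ and to $0$ at $+\infty$. So the roots exist and $\check q_-<\check q_+$.
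\item[1.3] Put $M=2\max\{1,e^{(D_*-\check A^2)T^2/2}\}$.
\end{itemize}
\item[2.] \textit{\textbf{Calibration stage.}} Start with $N_0=0$ and $Z_{0\pm}=0$. For $k=1,\dots,K$:
\begin{itemize}
\item[2.1] Over the pairs $(l,l')$ of block $k$, regress $y_l-y_{l'}$ on $\bm w_l-\bm w_{l'}$ through the origin to obtain $\hat{\bm\gamma}_k$. For $j\in\mathcal C_k$ put $s_j=\frac12(\bm w_i-\bm w_j)'(\hat{\bm\gamma}_k-\check{\bm\gamma})$. If $p=1$, no pairs are needed and $s_j=0$.
\item[2.2] Define
\begin{align*}
f_{k\pm}(\vartheta)&=\ave_{j\in\mathcal C_k}Q(\vartheta-\bm x_i'\check{\bm\beta}-s_j-\check q_\pm;\check A,0),\\
\xi_{k\pm}&=\ave_{j\in\mathcal C_k}Q(\check u_j+s_j-\check q_\pm;\check A,D_j).
\end{align*}
\item[2.3] Use the block ($\lambda_k=1$) if
\begin{equation}\label{rule}
\max_\pm|Z_{k-1,\pm}|+M+K\epsilon(\check A)\le\kappa N_{k-1},
\end{equation}
and skip it ($\lambda_k=0$) otherwise. Set $N_k=N_{k-1}+1-\lambda_k$ and $Z_{k\pm}=Z_{k-1,\pm}+\lambda_k(\xi_{k\pm}-\tau_\pm)$.
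\end{itemize}
\item[3.] Solve \eqref{invert} with
\begin{equation}\label{cG}
c_\pm(\vartheta)=\tau_\pm+\frac1K\sum_{k=1}^K\lambda_k\{f_{k\pm}(\vartheta)-\xi_{k\pm}\}.
\end{equation}
\end{itemize}

The opposite shifts $\mp s_j$ give the regression errors of areas $i$ and $j$ the same law, although their covariates differ. Each skipped block puts weight $1/K$ on the direct interval, and \eqref{rule} skips enough blocks to make room for the accumulated correction $Z_{k\pm}$. The decision is made before the block is examined, so it causes no bias. A running total of calibration errors is also used, for observed outcomes, in adaptive conformal inference \citep{gc}.

Define
\begin{equation}\label{rho}
\rho=\min\Bigl\{1,\frac{A^2}{D_iD_*}\Bigr\},\qquad
r_m=\begin{cases}m^{-\rho/2},&A^2\ne D_iD_*,\\ (\log m/m)^{1/2},&A^2=D_iD_*.\end{cases}
\end{equation}

\begin{theorem}\label{thm:2}
Let $\alpha\in(0,1)$. The interval $I=[L_-,L_+]$ above is bounded and nonempty for every data set.
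\begin{itemize}
\item[(a)] For every $m$, every allocation, every $\bm\beta$ and every probability distribution $G$ on $\mathbb R$,
\[
\PP(\theta_i<L_-)=\PP(\theta_i>L_+)=\alpha/2,\qquad\text{so that}\qquad\PP(\theta_i\in I)=1-\alpha .
\]
\item[(b)] Under R1--R5, there is an allocation, depending only on the covariates and sampling variances, for which
\[
d(I)=O(r_m),\qquad L_\pm-L_\pm^o=O_p(r_m),\qquad \E|L_\pm-L^o_\pm|\to0 .
\]
In particular, the expected length of $I$ tends to the length of $I^o$.
\end{itemize}
\end{theorem}
The proof, including an explicit allocation, is in Appendix~\ref{app:C}. The procedure does not use the value of $\rho$.

Polynomial rates are familiar in the deconvolution of very smooth linear functionals \citep{bc}. One might still hope that an exact interval could attain $m^{-1/2}$ in every smooth parametric family, as it does in Theorem~\ref{thm:1}. The next result shows that this is false.

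\begin{theorem}\label{thm:3}
Suppose that $0<D_*\le D_j\le\bar D$ for all $j\ne i$, and fix $\bm\beta$. Let $G_0$ have mean zero, variance $A$ and a density $g_0$ with $\inf_ug_0(u)/\varphi_v(u)>0$ for every $v>0$. There is a family of densities $g_\phi$, $|\phi|<1/4$, such that $g_\phi/g_0$ is a uniformly convergent power series in $\phi$ with values in $[1/2,3/2]$, and such that the following holds. For each $m$, let $I$ be a prediction set, possibly randomized, that has either
\begin{itemize}
\item[(i)] coverage equal to $1-\alpha$ under every $g_\phi$; or
\item[(ii)] coverage at least $1-\alpha$ under every density between $g_0/2$ and $3g_0/2$.
\end{itemize}
Then, under $G_0$, $d(I)\ge m^{-\rho/2-o(1)}$ with $\rho$ as in \eqref{rho}.
\end{theorem}
The proof is in Appendix~\ref{app:D}.

\begin{remark}\rm
The condition on $g_0$ holds for $t$, logistic and double exponential effects. Theorems~\ref{thm:2} and~\ref{thm:3} have the same exponent whenever a fixed fraction of the areas attains the smallest sampling variance. This covers the balanced case and the five-group designs of \citet{chl}. The densities $g_\phi$ need not be centered. Absorbing their means in the intercept and adding a scale parameter turns them into a linking model indexed by $(\bm\beta,A,\phi)$, to which (i) applies.
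\end{remark}

\begin{remark}\rm
For $G_0=\N(0,A)$, the proof applies with the single value $v=A/2$. It shows that a set satisfying (ii) cannot have $d(I)=O(m^{-1/2})$ when $A^2<D_iD_*$. Thus no single interval has both the rate of Theorem~\ref{thm:1} and the coverage of Theorem~\ref{thm:2}.
\end{remark}

\section{Discussion}\label{sec:6}
Exact coverage and convergence to the oracle interval are compatible whether or not a pivot exists. What can be lost without a pivot is speed of convergence. In the balanced case, distribution-free intervals attain the exponent $1/2$ precisely when $A\ge D$, that is, when the shrinkage factor is at most $1/2$. By Theorem~\ref{thm:3}(ii), allowing conservative coverage does not improve the exponent.

Our intervals are new procedures with the same limit as the bootstrap intervals; we make no new claim about the bootstrap itself. The tuning constants were chosen to keep the proofs short, and we have not studied the intervals numerically. For moderate $m$ they are exact but may be close or equal to the direct interval. Normality at Level 1 and known $D_j$ are used throughout. For non-normal $G$, a nonlinear oracle can be shorter than $I^o$. Finally, Theorem~\ref{thm:3}(i) concerns a specially built family. We do not know whether exactness on a particular family, such as $t$ distributions with known degrees of freedom, permits the rate $m^{-1/2}$ when $A^2<D_iD_*$.

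\appendix
\section{Proofs of Lemmas \ref{lem:inv} and \ref{lem:Q}}\label{app:A}
\emph{Proof of Lemma~\ref{lem:inv}.} By \eqref{adm},
\[
\min(c_\pm,1-c_\pm)\ge3\alpha\eta/8,\qquad c_--c_+\ge(1-\alpha-2\kappa)\eta>0,\qquad c'_\pm\ge-\alpha\eta/8 .
\]
The function $\varphi\circ\Phi^{-1}$ is concave, so
\begin{equation}\label{iso}
\varphi\{\Phi^{-1}(x)\}\ge\sqrt{2/\pi}\,\min(x,1-x).
\end{equation}
Hence $F_\pm(\vartheta)=\vartheta+\Phi^{-1}\{c_\pm(\vartheta)\}$ satisfies $F_\pm'\ge1-\sqrt{\pi/2}/3>1/2$, and $F_+<F_-$. Together with $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$, this gives (a).

The event $\theta_i>L_\pm$ is the event $F_\pm(\theta_i)>y_i$, that is, $\Phi(e_i)<c_\pm(\theta_i)$. The same equivalences hold with equality signs, and also for the oracle. Since $\Phi(e_i)$ is uniform and independent of $(\theta_i,\bm Y_{-i})$, (b) follows.

For (c), drop the subscript and note that $c^o(L^o)=\Phi(W)$. If $\Lambda\le1/2$, then $\min(x,1-x)\ge\Phi(-|W|)/2$ for $x$ between $c(L^o)$ and $\Phi(W)$. By \eqref{iso}, $|F(L^o)-y_i|=|\Phi^{-1}\{c(L^o)\}-W|\le\sqrt{2\pi}\,\Lambda$. Now use $F'>1/2$. The last bound follows from (a).\qed

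\medskip\noindent
\emph{Proof of Lemma~\ref{lem:Q}.} Part (a) follows from $\E\sin t(x+e)=e^{-vt^2/2}\sin tx$. The integral of $t^{-1}\sin tx$ over any subinterval of $(0,\infty)$ is at most $2$ in absolute value. The second mean value theorem for a positive monotone weight then gives (b). By Fourier inversion,
\[
\Phi(x/a)-Q(x;a,0)=\frac1\pi\int_T^\infty\frac{\sin tx}{t}e^{-a^2t^2/2}\,dt .
\]
The same argument bounds this by $e^{-a^2T^2/2}$. Its derivative is bounded by $\pi^{-1}\int_T^\infty e^{-a^2t^2/2}dt\le a^{-1}e^{-a^2T^2/2}$.\qed

\section{Proof of Theorem \ref{thm:1}}\label{app:B}
The direct interval satisfies (a), so we may assume that Steps 1--5 are used.

\medskip\noindent\emph{Exactness.} Put $\sigma^2=A+\bar D$ and consider the joint law of the model and the auxiliary draws. The perturbed data follow a normal linear model with constant variance $\sigma^2$. By the beta--gamma relation, $\theta_i,\hat\mu,V_1,V_2$ are independent, and $nV_1/\sigma^2$ and $nV_2/\sigma^2$ are $\chi^2_n$ variables. Also $\theta_i-\hat\mu\sim\N(0,A+\ell\sigma^2)$.

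Take $U$ independent of these variables and put $X^*=\{(1+\ell)nV_2\}^{1/2}U$. By the symmetry of $U$,
\begin{equation}\label{xiU}
\xi_\pm=\E\{Q(X^*\mp\hat q;\hat A,\bar D)\mid V_1,V_2\}.
\end{equation}
Lemma~\ref{lem:Q}(b) gives $|\xi_\pm-\tau_\pm|\le2e^{\bar DT^2/2}$, so $\delta$ is finite. The variable $X^*$ is independent of $V_1$ and is centered normal with variance $(1+\ell)\sigma^2=(A+\ell\sigma^2)+\bar D$. Hence Lemma~\ref{lem:Q}(a) gives, when $\hat A>0$,
\[
\E(\xi_\pm\mid V_1)=\E\{Q(\theta_i-\hat\mu\mp\hat q;\hat A,0)\mid V_1\}.
\]
Since $\chi(\hat A)$ is a function of $V_1$ and $\eta$ is a constant, $\E c_\pm(\theta_i)=\tau_\pm$.

Next, \eqref{cN} has the form \eqref{adm} with
\[
\Psi_\pm(\vartheta)=\E^*\bigl[\chi(\hat A)\Phi\{(\vartheta-\hat\mu\mp\hat q)/\hat A\}+\{1-\chi(\hat A)\}\tau_\pm\bigr].
\]
Indeed, $\xi_--\tau_-=-(\xi_+-\tau_+)$, so Lemma~\ref{lem:Q}(c) and Step 4 give $\|R_\pm\|,\|R'_\pm\|\le(1-\eta)\delta=\kappa\eta$. Moreover $\eta\ge1/(1+\kappa m)\ge1/m$. Lemma~\ref{lem:inv} now proves the first assertion and (a).

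\medskip\noindent\emph{Size of the margin.} Write $\tilde O(b)$ for a quantity bounded by $Cb\log^Cm$, uniformly in $V$ and $\omega$. We show that
\begin{equation}\label{eta}
\eta=\tilde O(m^{-1}).
\end{equation}
The function $\Omega_n(x)$ is a constant multiple of $x^{1-n/2}J_{n/2-1}(x\sqrt n)$. The product formula for Bessel functions \citep[\S15.41]{watson} gives $\Omega_n(x)=\prod_k(1-a_kx^2)$ with $a_k>0$. Since $\E(nU^2)=1$ and $\E(n^2U^4)=3n/(n+2)$, comparing Taylor coefficients gives $\sum a_k=1/2$ and $\sum a_k^2=1/\{2(n+2)\}$. Using $-b-b^2\le\log(1-b)\le-b$ for $0\le b\le1/2$, we obtain
\begin{equation}\label{bessel}
1-\frac{x^4}{2n}\le e^{x^2/2}\,\Omega_n(x)\le1\qquad(x^4\le n/2).
\end{equation}

The variable $\omega$ is distributed as one coordinate of a uniform unit vector in $\mathbb R^{n+1}$. It is symmetric, with $\E\omega^2\le1/n$ and $\PP(|\omega|>x)\le2e^{-nx^2/2}$. So the event $|\omega|>m^{-1/4}$ contributes at most $4\exp\{\bar DT^2/2-n/(2\sqrt m)\}=O(m^{-1})$ to the supremum in Step 4.

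Now let $|\omega|\le m^{-1/4}$, with $m$ large. We need only consider $V\le2(\bar D+\log m)$, as otherwise $\chi(\hat A)=0$. When $\chi(\hat A)\neq0$, put
\[
s_0^2=\hat A+\hat A^2\ge1/\log m,\qquad s^2=\hat A^2+(1+\ell)V_2-\bar D=s_0^2+\ell V_2-2V\omega .
\]
By R3, $\ell=O(m^{-1})$, so $s/s_0\to1$ uniformly. The argument of $\Omega_n$ in Step 3 is $\tilde O(1)$. Apply \eqref{bessel}, then Lemma~\ref{lem:Q}(c), then Taylor's formula:
\begin{align*}
\xi_+&=Q(-\hat q;s,0)+\tilde O(m^{-1})=\Phi(-zs_0/s)+\tilde O(m^{-1})\\
&=\tau_+-z\varphi(z)V\omega/s_0^2+\tilde O(m^{-1}+\omega^2).
\end{align*}
The function $h(a)=\chi(a)/(a+a^2)$, set to zero where $\chi$ vanishes, has Lipschitz constant $\tilde O(1)$. Since $\hat A=V-\bar D+V\omega$, we have, whether or not $\chi(\hat A)$ vanishes,
\[
\chi(\hat A)(\xi_+-\tau_+)=-z\varphi(z)\,V\,h(V-\bar D)\,\omega+\tilde O(m^{-1}+\omega^2).
\]
The first term integrates to zero over $|\omega|\le m^{-1/4}$. Also $\epsilon(1/\log m)=O(m^{-1})$. This proves \eqref{eta}.

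\medskip\noindent\emph{The endpoints.} Fix a sign and drop it from $L,L^o,W,\Lambda$. Let $\Delta=|\hat\mu-\mu|+|\hat A-A|$. Then $\E\Delta^k=O(m^{-k/2})$ for each $k$. The variable $W$ is normal with fixed mean and variance $B_i<1$, and it is independent of $\bm Y_{-i}$. By Markov's inequality and the normal tail bound, the event
\[
\mathcal E=\{\PP^*(\Delta>m^{-1/4})\le m^{-1},\ |W|\le3\sqrt{\log m}\}
\]
has probability $1-O(m^{-4})$.

Work on $\mathcal E$, with $m$ large. If $\Delta\le m^{-1/4}$, then $\chi(\hat A)=1$. Since $L^o-\mu-q_\pm=AW$ and $q_\pm=\pm z(A+A^2)^{1/2}$, we then also have
\[
|(L^o-\hat\mu\mp\hat q)/\hat A-W|\le C(1+|W|)\Delta .
\]
Within this distance of $W$, the density $\varphi$ is at most $C\varphi(W)\le C(1+|W|)\Phi(-|W|)$. Using \eqref{adm} and $\eta\ge1/m$, we get $\Lambda\le\Lambda_1+\Lambda_2$ with
\[
\Lambda_1=C(1+W^2)\,\E^*\min(\Delta,m^{-1/4})\le\tfrac14,\qquad \Lambda_2=C\eta/\Phi(-|W|).
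\]
Choose $1<r<\min(2,1/B_i)$, so that $\E\Phi(-|W|)^{-r}<\infty$. Apply the first bound of Lemma~\ref{lem:inv}(c) if $\Lambda_2\le1/4$ and the second otherwise. On $\mathcal E$ this gives
\[
(L-L^o)^2\le72\Lambda_1^2+C\Lambda_2^r\log m .
\]
By \eqref{eta}, the right side has mean $O(m^{-1})+\tilde O(m^{-r})=O(m^{-1})$. By Lemma~\ref{lem:inv}(c) and the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $O(m^{-2}\log m)$. Hence $\E(L-L^o)^2=O(m^{-1})$.

\medskip\noindent\emph{The length.} Given $\bm Y$, we have $\theta_i\sim\N(\tilde\theta_i,g_{1i})$. This density is bounded, so $d(I)\le C\sum_\pm\E|L_\pm-L^o_\pm|=O(m^{-1/2})$. Part (a) and Taylor's formula give
\[
\frac\alpha2=\E\,\Phi\Bigl(-z-\frac{L_+-L_+^o}{\sqrt{g_{1i}}}\Bigr)=\frac\alpha2-\frac{\varphi(z)}{\sqrt{g_{1i}}}\E(L_+-L^o_+)+O(m^{-1}).
\]
Thus $\E(L_+-L_+^o)=O(m^{-1})$. The lower endpoint is treated in the same way.\qed

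\section{Proof of Theorem \ref{thm:2}}\label{app:C}
\emph{Admissibility.} The first block is always skipped, so $\eta=N_K/K\ge1/m$. We can write \eqref{cG} as
\begin{equation}\label{cG2}
c_\pm=\eta\tau_\pm+\frac1K\sum_k\lambda_kf_{k\pm}-\frac{Z_{K\pm}}K .
\end{equation}
If no block is used, then $c_\pm=\tau_\pm$. Otherwise, apply \eqref{rule} to the last block used. Since $|\xi_{k\pm}-\tau_\pm|\le M$ by Lemma~\ref{lem:Q}(b), we get $|Z_{K\pm}|/K+\epsilon(\check A)\le\kappa\eta$. By Lemma~\ref{lem:Q}(c), each $f_{k\pm}$ is within $\epsilon(\check A)$, in value and derivative, of an average of normal distribution functions. These averages are correctly ordered because $\check q_-<\check q_+$. So \eqref{cG2} is admissible with margin $\eta$.

\medskip\noindent\emph{Exactness.} Let $\mathcal F_k$ be generated by the data in $\mathcal P$ and in the first $k$ blocks. For $j\in\mathcal C_k$ put
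\[
b_j=\tfrac12(\bm x_i+\bm x_j)'(\check{\bm\beta}-\bm\beta),\qquad \zeta_j=\tfrac12(\bm w_i-\bm w_j)'(\hat{\bm\gamma}_k-\bm\gamma).
\]
Since $s_j=\zeta_j-\frac12(\bm x_i-\bm x_j)'(\check{\bm\beta}-\bm\beta)$, we have
\begin{equation}\label{reflect}
\theta_i-\bm x_i'\check{\bm\beta}-s_j=u_i-b_j-\zeta_j,\qquad \check u_j+s_j=u_j-b_j+\zeta_j+e_j .
\end{equation}
Here $b_j$ is $\mathcal F_0$-measurable, while $u_i,u_j,e_j,\zeta_j$ are independent of one another and of $\mathcal F_{k-1}$. The variable $\zeta_j$ is a linear combination of the independent differences $u_l-u_{l'}+e_l-e_{l'}$, so it is symmetric whatever $G$ is. Thus \eqref{reflect} and Lemma~\ref{lem:Q}(a) give
\[
\E\{f_{k\pm}(\theta_i)-\xi_{k\pm}\mid\mathcal F_{k-1}\}=0 .
\]
All these variables are bounded, and $\lambda_k$ is $\mathcal F_{k-1}$-measurable. Hence $\E c_\pm(\theta_i)=\tau_\pm$, and Lemma~\ref{lem:inv} proves (a).

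\medskip\noindent\emph{The allocation.} Let $m$ be large and $K=\lfloor\sqrt m\rfloor$. We construct an allocation with
\begin{equation}\label{alloc}
|\mathcal C_k|\ge c\sqrt m,\quad|\mathcal P_*|\ge cm,\quad \E\zeta_j^2\le Cm^{-1/2},\quad \E\max_j|\bm x_j'(\check{\bm\beta}-\bm\beta)|^2\le Cm^{-1}.
\end{equation}
The procedure is invariant under nonsingular affine changes of the $\bm w_j$, so assume $\bm X'\bm X=m\bm I$. By R3 the $\bm x_j$ are bounded. Hence there is $c_0>0$ such that $\sum_{j\in\mathcal J}\bm x_j\bm x_j'\succeq(m/2)\bm I$ whenever $\mathcal J$ omits at most $c_0m$ areas. By R5 we may also assume that at least $2c_0m$ areas have $D_j\le D_*$.

For such a set $\mathcal J$, any $l'\in\mathcal J$ and any unit vector $\bm a\in\mathbb R^{p-1}$, evaluate the quadratic form at $(-\bm a'\bm w_{l'},\bm a')'$. This shows that some $l\in\mathcal J$ has $|\bm a'(\bm w_l-\bm w_{l'})|\ge2^{-1/2}$. Take $\bm a$ orthogonal to the differences chosen so far, remove the resulting pair from $\mathcal J$, and repeat. After $p-1$ steps we have a group of disjoint pairs whose differences have determinant at least $2^{-(p-1)/2}$ in absolute value. The differences are bounded, so the sum of their outer products is at least $c\bm I$.

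Starting from the areas other than $i$, give each block $\lfloor c_0\sqrt m/(2p)\rfloor$ such groups and equally many calibration areas. At most $c_0m$ areas are removed, counting $i$, so every step is possible. The remaining areas form $\mathcal P$. Then $\E|\hat{\bm\gamma}_k-\bm\gamma|^2\le Cm^{-1/2}$ and $\E|\check{\bm\beta}-\bm\beta|^2\le Cm^{-1}$, which gives \eqref{alloc}.

\medskip\noindent\emph{The pilot estimates.} We have
\[
\ave_{j\in\mathcal P}(\check u_j^2-D_j)-A=\ave_{j\in\mathcal P}\{(u_j+e_j)^2-A-D_j\}-\ave_{j\in\mathcal P}\{\bm x_j'(\check{\bm\beta}-\bm\beta)\}^2 .
\]
The first term on the right is centered with variance $O(m^{-1})$ by R4, and the second has mean $O(m^{-1})$. So $\E|\check A-A|=O(m^{-1/2})$, and $\mathcal E=\{|\check A-A|\le1/\log m\}$ has probability $1-O(m^{-1}\log^2m)$. On $\mathcal E$ we have $|\check A^2-A^2|T^2\le C$, and therefore
\begin{equation}\label{Meps}
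M/K+\epsilon(\check A)\le Cm^{-\rho/2}.
\end{equation}

Let $\Gamma(t)=\ave_{j\in\mathcal P_*}e^{\ii t\check u_j+D_jt^2/2}-\E e^{\ii tu_i}$ for $t>0$. Replacing $\check u_j$ by $u_j+e_j$ changes $\Gamma(t)$ by at most $te^{D_*t^2/2}\max_j|\bm x_j'(\check{\bm\beta}-\bm\beta)|$. After the replacement it is an average of independent centered terms, each of variance at most $t^2(A+D_*)e^{D_*t^2}$. Hence $\E|\Gamma(t)|\le Cm^{-1/2}te^{D_*t^2/2}$.

Put $J(q)=\E\Phi\{(u_i-q)/A\}$. By the definition of $Q$ and Lemma~\ref{lem:Q}(c), on $\mathcal E$,
\[
\|\check J-J\|\le C\int_0^T|\Gamma(t)|e^{-A^2t^2/2}\frac{dt}t+\epsilon(\check A)+C|\check A-A| .
\]
The integral has mean at most $Cm^{-1/2}\int_0^Te^{(D_*-A^2)t^2/2}dt=O(r_m)$. Now $J(q_\pm)=\tau_\pm=\check J(\check q_\pm)$, and $J'$ is continuous and strictly negative. Therefore $\min(1,|\check q_\pm-q_\pm|)\le C\|\check J-J\|$. It follows that
\[
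\Delta=\max_j|\bm x_j'(\check{\bm\beta}-\bm\beta)|+|\check A-A|+\sum_\pm\min(1,|\check q_\pm-q_\pm|)+\epsilon(\check A)
\]
satisfies $\E(\Delta1_{\mathcal E})=O(r_m)$.

\medskip\noindent\emph{The calibration stage.} Work on $\mathcal E$ and write $\E_0$ for expectation given $\mathcal F_0$. Uniformly in $x$ and $j$,
\[
|Q(x-b_j-\check q_\pm;\check A,0)-\Phi_\pm(x)|\le C\Delta .
\]
Let $\bar\zeta_k$ and $S_k$ be the averages of $\zeta_j$ and $\zeta_j^2$ over $\mathcal C_k$, and let $\bar\xi_{k\pm}=\E(\xi_{k\pm}\mid\mathcal F_{k-1},\hat{\bm\gamma}_k)$. By \eqref{reflect}, Lemma~\ref{lem:Q}(a) and Taylor's formula,
\begin{align}
\|f_{k\pm}-c^o_\pm+\bar\zeta_k(c^o_\pm)'\|&\le C(\Delta+S_k),\label{fk}\\
|\bar\xi_{k\pm}-\tau_\pm-\bar\zeta_k\,\E\Phi_\pm'(u_i)|&\le C(\Delta+S_k).\label{xik}
\end{align}
By \eqref{alloc}, $\E_0\sum_k\bar\zeta_k^2\le\E_0\sum_kS_k\le C$. Given $\mathcal F_{k-1}$ and $\hat{\bm\gamma}_k$, the terms of $\xi_{k\pm}$ are independent, so its conditional variance is at most $M^2/|\mathcal C_k|$. Thus
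\[
\sum_{l\le k}\lambda_l\bar\zeta_l\qquad\text{and}\qquad\sum_{l\le k}\lambda_l(\xi_{l\pm}-\bar\xi_{l\pm})
\]
are $(\mathcal F_k)$-martingales whose second moments under $\E_0$ are at most $C$ and $CM^2$. Doob's inequality and \eqref{xik} give
\[
\E_0\max_{k,\pm}|Z_{k\pm}|\le C(M+K\Delta).
\]
Rule \eqref{rule} fails at the last skipped block, so
\[
\kappa(N_K-1)\le\max_{k,\pm}|Z_{k\pm}|+M+K\epsilon(\check A).
\]
Hence $\E_0\eta\le C(M/K+\Delta)$. By \eqref{cG2},
\[
c_\pm-c^o_\pm=\eta(\tau_\pm-c^o_\pm)+\frac1K\sum_k\lambda_k(f_{k\pm}-c_\pm^o)-\frac{Z_{K\pm}}K .
\]
The middle term is controlled by \eqref{fk} and the first martingale. We obtain $\E_0\|c_\pm-c^o_\pm\|\le C(M/K+\Delta)$ on $\mathcal E$. The norm never exceeds $1$, so \eqref{Meps} yields
\begin{equation}\label{sup}
\E\|c_\pm-c_\pm^o\|=O(r_m).
\end{equation}

\medskip\noindent\emph{Conclusion.} The law of $W_\pm$ does not depend on $m$. So \eqref{sup} and Lemma~\ref{lem:inv}(b),(c) give the first two claims of (b). For the third, choose $c_1>0$ with $\Phi(-c_1\sqrt{\log m})\ge m^{-\rho/4}$ for large $m$. The two bounds in Lemma~\ref{lem:inv}(c) together give
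\[
|L_\pm-L^o_\pm|\le Cm^{\rho/4}\sqrt{\log m}\,\|c_\pm-c_\pm^o\|+C|W_\pm|\,1\{|W_\pm|>c_1\sqrt{\log m}\}.
\]
Both terms tend to zero in mean.\qed

\section{Proof of Theorem \ref{thm:3}}\label{app:D}
Expectations are taken under $G_0$, and $I^o$ is the oracle interval for $G_0$. Its conditional probability of missing $\theta_i$, given $u_i=u$, is $k(u)=\Phi_+(u)+1-\Phi_-(u)$. Let $\mathcal D$ be the event $\theta_i\in I\triangle I^o$.

\medskip\noindent\emph{The family.} Let $\mathcal H$ be the set of measurable $h$ with $\|h\|\le1$ and $\int h\,dG_0=0$. Take a countable subset that is dense in $\mathcal H$ for the $L^1(G_0)$ norm, and let $h_1,h_2,\dots$ list each of its elements infinitely often. Define
\[
g_\phi=g_0\Bigl(1+\sum_{l\ge1}\phi^{\,l!}h_l\Bigr),\qquad|\phi|<1/4 .
\]
The sum is at most $1/3$ in absolute value.

\medskip\noindent\emph{A basic inequality.} For $h\in\mathcal H$, let $\bar h_j=\E\{h(u_j)\mid y_j\}$, and suppose that $|\bar h_j|\le\varsigma$ for all $j\ne i$. Put
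\[
S=h(u_i)+\sum_{j\ne i}\bar h_j,\qquad\delta=(2+2\sqrt m\,\varsigma)^{-1}.
\]
We claim that, in either case of the theorem,
\begin{equation}\label{basic}
\delta\int kh\,dG_0\le\E\bigl(e^{\delta|S|}1_{\mathcal D}\bigr).
\end{equation}

In case (i), the absolutely convergent power series
\[
\E\Bigl[1\{\theta_i\notin I\}\prod_{j=1}^m\Bigl\{1+\sum_l\phi^{\,l!}h_l(u_j)\Bigr\}\Bigr]
\]
is constant. If $l>m$, then $l!$ is not a sum of $m$ or fewer smaller factorials. The coefficient of $\phi^{\,l!}$ is therefore $\E[1\{\theta_i\notin I\}\sum_jh_l(u_j)]$, and it must vanish. By density, this expectation vanishes with $h$ in place of $h_l$. Conditioning on $(u_i,\bm Y)$ and any randomization gives $\E[1\{\theta_i\notin I\}S]=0$. The event $\theta_i\notin I^o$ involves only area $i$, so $\E[1\{\theta_i\notin I^o\}S]=\int kh\,dG_0$. Subtracting gives $\int kh\,dG_0\le\E(|S|1_{\mathcal D})$, which implies \eqref{basic}.

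In case (ii), consider the density $(1+\delta h)g_0$. Under it, $I^o$ misses with probability $\alpha+\delta\int kh\,dG_0$, and $I$ misses with probability at most $\alpha$. So $\mathcal D$ has probability at least $\delta\int kh\,dG_0$. The likelihood ratio of $(u_i,\bm Y)$ with respect to $G_0$ is $\{1+\delta h(u_i)\}\prod_{j\ne i}(1+\delta\bar h_j)\le e^{\delta S}$. This again gives \eqref{basic}.

The terms of $S$ are independent, centered and bounded. Hoeffding's lemma gives $\E e^{r\delta|S|}\le2e^{r^2/8}$ for $r>0$. By H\"older's inequality, for each $r>1$,
\begin{equation}\label{holder}
d(I)^{1-1/r}\ge c_r\,\frac{\int kh\,dG_0}{1+\sqrt m\,\varsigma}.
\end{equation}

\medskip\noindent\emph{Choice of $h$.} As is usual in deconvolution lower bounds, we take an oscillating perturbation. Fix $v>0$; constants may now depend on $v$. For $t\ge1$ let $\psi_t(u)=\frac{d}{du}\{e^{\ii tu}\varphi_v(u)\}$. Then $\int\psi_t=0$, and $|\psi_t|\le C_1tg_0$ because $g_0\ge c\varphi_{2v}$. With $\nu(b)=vb/(v+b)$,
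\begin{equation}\label{gauss}
\int\varphi_b(y-u)\,e^{\ii tu}\varphi_v(u)\,du=\varphi_{v+b}(y)\exp\Bigl\{\frac{\ii tyv}{v+b}-\frac{\nu(b)t^2}2\Bigr\}.
\end{equation}
Restrict $t$ to the arithmetic progression on which $t(q_+-q_-)v/(v+A^2)$ is an odd multiple of $\pi$. We have $k'(u)=\varphi_{A^2}(u-q_+)-\varphi_{A^2}(u-q_-)$. Integration by parts and \eqref{gauss} give
\[
\Bigl|\int k\psi_t\,du\Bigr|=\{\varphi_{v+A^2}(q_+)+\varphi_{v+A^2}(q_-)\}\,e^{-\nu(A^2)t^2/2}.
\]
For a suitable complex number $a$ of modulus one, $h=\mathrm{Re}(a\psi_t)/(C_1tg_0)$ thus lies in $\mathcal H$ and satisfies
\[
\int kh\,dG_0\ge ct^{-1}e^{-\nu(A^2)t^2/2}.
\]
Differentiating \eqref{gauss} in $y$, with $b=D_j$, gives
\[
|(hg_0)*\varphi_{D_j}(y)|\le C(1+|y|)\varphi_{v+D_j}(y)\,e^{-\nu(D_j)t^2/2}.
\]
Also $g_0*\varphi_{D_j}\ge c\varphi_{2v+D_j}$. The ratio of these two convolutions at $y=y_j-\bm x_j'\bm\beta$ is $\bar h_j$. Since $D_*\le D_j\le\bar D$, we may take $\varsigma=Ce^{-\nu(D_*)t^2/2}$.

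If $A^2\ge D_*$, keep $t$ fixed. Then \eqref{holder} gives $d(I)^{1-1/r}\ge cm^{-1/2}$, and we let $r\to\infty$. If $A^2<D_*$, let $t$ be the first point of the progression beyond $\{\log m/\nu(D_*)\}^{1/2}$. Then $\sqrt m\,\varsigma\le C$, and \eqref{holder} gives
\[
d(I)^{1-1/r}\ge m^{-\nu(A^2)/\{2\nu(D_*)\}-o(1)}.
\]
This holds for every fixed $r>1$ and $v>0$. Since $\nu(A^2)/\nu(D_*)\to A^2/D_*=\rho$ as $v\to\infty$, the theorem follows.\qed

\end{document}
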